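# A short proof of the local extinction dichotomy for multi-type continuous-state branching processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kyprianou and Palau characterised local extinction of an irreducible continuous-state branching process with countably many types by the sign of a spectral parameter. They also showed that the local extinction probabilities solve the stationary equation. Their proof uses finite truncations, a spine decomposition and an $x\log x$ theorem. We give a short proof that uses only the Laplace functional, the Markov property and the convergence of bounded sub- and supermartingales. It does not need the $x\log x$ hypothesis.

## 1. The theorem

### Setting

Write $\langle f,\mu\rangle=\sum_{i\in\mathbb N}f(i)\mu(i)$, with $0\cdot\infty=0$. Inequalities between functions, including strict ones, are meant at every point. As in [KP], let

$$\psi(i,z)=b(i)z+c(i)z^2+\int_0^\infty(e^{-zu}-1+zu)\,\ell(i,du),$$

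$$\phi(i,f)=-\beta(i)\Big[d(i)\langle f,\pi_i\rangle+\int_0^\infty\big(1-e^{-u\langle f,\pi_i\rangle}\big)\,\mathrm n(i,du)\Big].$$

Here $b$ is bounded, $c,\beta,d$ are bounded and nonnegative, and $\pi_i$ is a probability on $\mathbb N\setminus\{i\}$. The kernels satisfy $\sup_i\int(u\wedge u^2)\,\ell(i,du)<\infty$ and $d(i)+\int u\,\mathrm n(i,du)\le1$.

The $(\psi,\phi)$-branching process is the Markov process $X$ on the finite measures on $\mathbb N$ such that, for bounded $f\ge0$,

$$\mathbf E_\mu e^{-\langle f,X_t\rangle}=e^{-\langle V_tf,\mu\rangle}.\tag{1}$$

The function $V_tf\ge 0$ is bounded uniformly on bounded time intervals and solves

$$V_tf(i)=f(i)-\int_0^t\big[\psi(i,V_sf(i))+\phi(i,V_sf)\big]\,ds.\tag{2}$$

As usual, we take a version with right-continuous coordinates. See [DGL] and [L] for the construction. We use nothing about $X$ beyond this definition.

Let $M_t(i,j)=\mathbf E_{\delta_i}X_t(j)$. As in [KP], we assume throughout that $M$ is *irreducible*: for all $i,j$ there is $t>0$ with $M_t(i,j)>0$. Put

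$$H_\lambda(i,j)=\int_0^\infty e^{\lambda t}M_t(i,j)\,dt,\qquad \Lambda=\sup\{\lambda:H_\lambda(i,j)<\infty\}.$$

The Lemma below shows that $\Lambda$ is finite and does not depend on $i,j$. For $A\subset\mathbb N$, define

$$\mathcal L_A=\{\langle \mathbf 1_A,X_t\rangle\to0\text{ as }t\to\infty\},\qquad v_A(i)=-\log\mathbf P_{\delta_i}(\mathcal L_A)\in[0,\infty].$$

Thus $\mathcal L_{\mathbb N}$ is global extinction, and we write $w=v_{\mathbb N}$.

Call $X$ *noisy* if at least one type $i_0$ has $c(i_0)>0$, or $\ell(i_0,\cdot)\neq0$, or $\beta(i_0)\mathrm n(i_0,\cdot)\ne0$. Otherwise $X$ is deterministic.

**Theorem.** *Let $A\subset\mathbb N$ be finite and nonempty.*

*(i) Let $\mu\neq0$ have finite support. Then*

$$\mathbf P_\mu(\mathcal L_A)=1\iff\Lambda\ge0,$$

*except in the degenerate case where $X$ is not noisy, $\Lambda=0$ and $M_t(1,1)\not\to0$. In that case $\mathbf P_\mu(\mathcal L_A)=0$.*

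*(ii) The function $v=v_A$ does not depend on $A$. It satisfies $v\le w$ and $V_tv=v$ for all $t\ge 0$. At every $i$ with $v(i)<\infty$,*

$$\psi(i,v(i))=-\phi(i,v).\tag{3}$$

*If $v(i)=\infty$ and $\psi(i,\infty):=\lim_{z\to\infty}\psi(i,z)=\infty$, then (3) holds with both sides infinite.*

This is the main result of Kyprianou and Palau [KP, Theorem 2], without their hypothesis

$$\int_1^\infty u\log u\,\big(\ell(i,du)+\mathrm n(i,du)\big)<\infty\qquad\text{for all }i.\tag{4}$$

The degenerate case and the possibility of infinite values are not discussed in [KP]. If $c>0$, the degenerate case cannot occur and (3) holds at every $i$. In general, our provisos exclude only cases in which the conclusion is false (see Section 6).

### Earlier work

The proof in [KP] is the only one I know for countably many types. It occupies Sections 4–7 and the appendix of that paper.

- For extinction, it uses invariant vectors from Niemi–Nummelin theory, a linear supermartingale, infinite divisibility and a conditional Borel–Cantelli argument.
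- For survival, it uses Seneta's irreducible truncations, Perron–Frobenius theory, exit measures, Dynkin–Kuznetsov excursion measures, a non-local Feynman–Kac formula, a spine decomposition with three kinds of immigration, and an $x\log x$ theorem.

That proof follows Engländer and Kyprianou [EK], who treated superdiffusions, where the criterion is due to Pinsky [P]. The later works [KPR] and [RSY] on non-local branching also use spines. For finitely many types, Chaumont and Marolleau [CM] compute the extinction probability without (4). They use the multitype Lamperti representation and the fluctuation theory of additive Lévy fields.

For particle systems on countable sets, the analogous criterion is known without any $x\log x$ condition; see Gantert and Müller [GM] and Zucca [Z]. The elementary proof in [GM] counts particles in embedded Galton–Watson processes. It does not apply directly to continuous mass, which can tend to zero without ever vanishing.

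I borrow two ideas from that setting. One is to observe a single site at times $T,2T,\dots$, which [GM] credit to [BP] and [CMP]. The other is the classical construction of a superharmonic function from normalised Green functions, recalled in [GM, Section 2].

### What is new

The contribution is the proof, which needs none of the machinery listed for [KP].

- For $\Lambda\ge0$, two ordered bounded submartingales have the same limiting mean, and hence the same limit. This forces local extinction, in the critical and subcritical cases alike.
- For $\Lambda<0$, one bounded supermartingale converges to the indicator of local extinction. This gives both survival and the stationary equation.

As by-products, we remove (4) for countably many types, and for $\Lambda<0$ we compute $\mathbf P_\mu(\mathcal L_A)$ for every finite measure $\mu$.

## 2. The Laplace functional and the mean

For any $f:\mathbb N\to[0,\infty]$, set $V_tf(i)=-\log\mathbf E_{\delta_i}e^{-\langle f,X_t\rangle}$. Then $V_t$ is order-preserving, and $f_k\uparrow f$ implies $V_tf_k\uparrow V_tf$. So (1) extends to all such $f$. With $(\mathcal F_t)$ the natural filtration, the Markov property gives

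$$\mathbf E_\mu\big[e^{-\langle f,X_{t+s}\rangle}\mid\mathcal F_t\big]=e^{-\langle V_sf,X_t\rangle},\qquad V_{t+s}=V_tV_s.\tag{5}$$

We apply martingale convergence theorems along rational times only. This suffices, because by right-continuity $X_t(j)\to0$ along the rationals implies $X_t(j)\to0$.

**Lemma.** *Let $t>0$, and let $f\ge0$ be not identically zero.*

*(a) The matrices $M_t$ form a semigroup and have finite, strictly positive entries. The number $\Lambda$ is finite and does not depend on $i,j$.*

*(b) We have $0<V_tf\le M_tf$. If $f$ is bounded, then $\theta^{-1}V_t(\theta f)\to M_tf$ pointwise as $\theta\downarrow0$.*

*(c) If $X$ is noisy and $M_tf<\infty$, then $V_tf<M_tf$. If $X$ is not noisy, then $V_t=M_t$.*

*Proof.* The upper bound in (b) is Jensen's inequality. The limit in (b) holds because $-\theta^{-1}\log\mathbf Ee^{-\theta Y}\to\mathbf EY$ for any finite random variable $Y\ge0$.

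Let $r(x)=e^{-x}-1+x$. This function is increasing, and $0<r(x)\le x\wedge x^2$ for $x>0$. For bounded $f$, write $\psi(i,f(i))+\phi(i,f)=-Lf(i)+Rf(i)$, where

$$Lf(i)=a(i)\langle f,\pi_i\rangle-b(i)f(i),\qquad a(i)=\beta(i)\Big(d(i)+\int u\,\mathrm n(i,du)\Big),$$

$$Rf(i)=c(i)f(i)^2+\int r(uf(i))\,\ell(i,du)+\beta(i)\int r(u\langle f,\pi_i\rangle)\,\mathrm n(i,du).$$

The map $R$ is nonnegative and order-preserving. The linear operator $L$ is bounded in the supremum norm, so variation of constants in (2) gives

$$e^{tL}f-V_tf=\int_0^te^{(t-s)L}R(V_sf)\,ds.\tag{6}$$

With $C=\sup|b|$, the matrix $L+CI$ is nonnegative. Hence $e^{tL}=e^{-Ct}\sum_kt^k(L+CI)^k/k!$ is nonnegative, and an entry that is positive for one $t>0$ is positive for all $t>0$.

By (6), $V_s(\theta f)\le\theta e^{sL}f=O(\theta)$, uniformly in the type and in $s\le t$. Also, for $0<z\le1$,

$$z^{-1}R(z\mathbf 1)(i)\le c(i)z+\int(u\wedge zu^2)\big(\ell(i,du)+\beta(i)\mathrm n(i,du)\big).$$

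The right side is uniformly bounded and tends to $0$ as $z\downarrow0$. Apply (6) to $\theta f$, divide by $\theta$, and let $\theta\downarrow0$. Dominated convergence gives $M_t=e^{tL}$.

By irreducibility, all entries of $M_t$ are therefore positive. For any nonzero $f\ge0$, the variable $\langle f,X_t\rangle$ thus has positive mean under each $\mathbf P_{\delta_i}$, so $V_tf>0$. This completes (b).

The inequality

$$M_{t+2}(i',j')\ge M_1(i',i)\,M_t(i,j)\,M_1(j,j')\tag{7}$$

shows that $\Lambda$ does not depend on $i,j$. It is finite because $e^{-Ct}\le M_t(i,i)\le e^{\|L\|t}$. This proves (a).

If $X$ is not noisy, then $R=0$ and (6) gives $V_t=M_t$. Suppose $X$ is noisy. For bounded nonzero $f\ge 0$, denote the right side of (6) by $Gf$. The map $G$ is order-preserving. Moreover $Gf>0$, because $R(V_sf)(i_0)>0$ and $M_{t-s}(i,i_0)>0$ for $0<s<t$. For general $f$, let $N\to\infty$ in

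$$V_t(f\wedge N)+G(f\wedge1)\le M_tf\qquad(N\ge1)$$

to obtain (c). ∎

## 3. Extinction: part (i) for $\Lambda\ge0$

Suppose first that $\Lambda>0$, or that $\Lambda=0$ and $X$ is noisy. Fix a type $o$. For $\lambda<\Lambda$, put $h_\lambda=H_\lambda(\cdot,o)/H_\lambda(o,o)$. By the semigroup property,

$$M_th_\lambda=\frac{e^{-\lambda t}}{H_\lambda(o,o)}\int_t^\infty e^{\lambda s}M_s(\cdot,o)\,ds\le e^{-\lambda t}h_\lambda .$$

Let $h=\liminf_{k\to\infty}h_{\Lambda-1/k}$. Then $h(o)=1$, and Fatou's lemma gives

$$M_th\le e^{-\Lambda t}h\le h.$$

In particular $M_1(o,i)h(i)\le1$, so $h$ is finite.

Put $g=V_1h$. By the Lemma, $0<g\le M_1h\le e^{-\Lambda}h$. It follows that $g<h$. This is immediate if $\Lambda>0$, and it follows from part (c) if $X$ is noisy.

We have $V_th\le M_th\le h$, and therefore $V_tg=V_1V_th\le g$. By (5), the two processes

$$e^{-\langle h,X_t\rangle}\le e^{-\langle g,X_t\rangle}$$

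are bounded submartingales, so they converge almost surely and in mean. Again by (5),

$$\mathbf E_\mu e^{-\langle g,X_t\rangle}=\mathbf E_\mu e^{-\langle h,X_{t+1}\rangle}.$$

The two limits are ordered and have the same mean, so they are equal almost surely.

Hence $\langle h,X_t\rangle$ and $\langle g,X_t\rangle$ have a common limit. It is almost surely finite by Fatou's lemma, since $\mathbf E_\mu\langle h,X_t\rangle\le\langle h,\mu\rangle<\infty$ for finitely supported $\mu$. Therefore

$$\langle h-g,X_t\rangle\to0\qquad\text{almost surely.}$$

As $h-g>0$, every coordinate $X_t(j)$ tends to $0$. Thus $\mathbf P_\mu(\mathcal L_A)=1$.

It remains to consider $\Lambda=0$ with $X$ not noisy. Then $V_t=M_t$, so (1) gives $X_t=\mu M_t$. By (7), either every entry of $M_t$ tends to $0$ or none does. Accordingly $\mathbf P_\mu(\mathcal L_A)$ is $1$ or $0$, as claimed. ∎

## 4. Survival: part (i) for $\Lambda<0$

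In this section $\mu$ is any finite measure. Fix $o\in A$.

If $M_t(o,o)\le1$ for all $t$, then $\Lambda\ge0$. So we can choose $T>0$ and $\rho$ with $M_T(o,o)>\rho>1$. By part (b) of the Lemma, for small enough $\theta>0$ the function $f=\theta\mathbf 1_{\{o\}}$ satisfies

$$V_Tf\ge\rho f.\tag{8}$$

Only the coordinate $o$ needs checking, since $f$ vanishes elsewhere. Consequently $f_k:=V_{kT}f$ increases to a limit $v:\mathbb N\to[0,\infty]$, and $v\ge f_1>0$.

Let $Z_k=e^{-\theta X_{kT}(o)}$. By (5) and (8),

$$\mathbf E_\mu[Z_{k+1}\mid\mathcal F_{kT}]\le Z_k^\rho\le Z_k.$$

So $Z_k$ is a bounded supermartingale, and its limit $Z\in[0,1]$ satisfies $\mathbf E_\mu Z\le\mathbf E_\mu Z^\rho$. Since $\rho>1$, this forces $Z\in\{0,1\}$ almost surely. In other words $Z=\mathbf 1_D$, where $D=\{X_{kT}(o)\to0\text{ as }k\to\infty\}$. Hence

$$\mathbf P_\mu(D)=\lim_k\mathbf E_\mu Z_k=\lim_ke^{-\langle f_k,\mu\rangle}=e^{-\langle v,\mu\rangle}.$$

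Since $\mathcal L_A\subset D$ and $v>0$, we get $\mathbf P_\mu(\mathcal L_A)<1$ whenever $\mu\ne0$. This completes the proof of (i). ∎

## 5. The stationary equation: part (ii)

The inclusion $\mathcal L_{\mathbb N}\subset\mathcal L_A$ gives $v_A\le w$.

If $\Lambda\ge0$ and we are not in the degenerate case, then $v_A\equiv0$ and (ii) is clear. In the degenerate case $v_A\equiv\infty$, which is fixed by $V_t=M_t$. There $-\phi(i,v_A)=a(i)\cdot\infty=\infty$, because irreducibility forces $a(i)>0$. So (ii) holds in that case too.

Now let $\Lambda<0$, and keep the notation of Section 4.

**Step 1: $D=\mathcal L_A$ almost surely.** Fix a type $j$. The function $s\mapsto V_sf(j)$ is continuous by (2), and it is positive for $s>0$. So $\kappa:=\min_{T\le s\le2T}V_sf(j)>0$.

Given $t\ge0$, choose $k$ with $kT-t\in[T,2T]$. The supermartingale property of $(Z_k)$ and (5) give

$$\mathbf P_\mu(D\mid\mathcal F_t)\le\mathbf E_\mu[Z_k\mid\mathcal F_t]=e^{-\langle V_{kT-t}f,X_t\rangle}\le e^{-\kappa X_t(j)}.$$

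By Lévy's zero–one law, the left side tends to $1$ almost surely on $D$. Hence $X_t(j)\to0$ almost surely on $D$.

Up to null sets, therefore, $D$ and $\mathcal L_A$ both equal $\{X_t(j)\to0\text{ for all }j\}$. We conclude that

$$\mathbf P_\mu(\mathcal L_A)=e^{-\langle v,\mu\rangle}\qquad\text{for every finite measure }\mu,\tag{9}$$

and that $v_A=v$ does not depend on $A$.

**Step 2: the equation.** By the Markov property and (9),

$$e^{-v(i)}=\mathbf E_{\delta_i}\big[\mathbf P_{X_s}(\mathcal L_A)\big]=\mathbf E_{\delta_i}e^{-\langle v,X_s\rangle}=e^{-V_sv(i)}.$$

So $V_sv=v$, and hence $V_sf_k\uparrow v$ for every $s\ge0$. Equation (2) for the bounded function $f_k$ at time $T$ reads

$$f_{k+1}(i)-f_k(i)+\int_0^T\psi(i,V_sf_k(i))\,ds=\int_0^T-\phi(i,V_sf_k)\,ds.$$

Let $k\to\infty$. The right side tends to $-T\phi(i,v)$ by monotone convergence.

If $v(i)<\infty$, the left side tends to $T\psi(i,v(i))$ by bounded convergence. If $v(i)=\infty$ and $\psi(i,\infty)=\infty$, it tends to $\infty$ by Fatou's lemma, since $f_{k+1}\ge f_k$ and $\psi(i,\cdot)$ is bounded below. In both cases we obtain (3). ∎

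## 6. The provisos are necessary

These remarks are not used in the proof. All the examples have $\ell=\mathrm n=0$ and $\beta=d=1$, so they satisfy (4).

**The degenerate case occurs.** Take $c=0$, $b=1$, and $\pi$ irreducible and positive recurrent. Then $M_t=e^{t(\pi-I)}$ has strictly positive limits. So $\Lambda=0$, but $X_t=\mu M_t$ does not die out locally.

**The function $v$ can take the value $\infty$ even when $c>0$.** Take $b=-1$ and $c(j)=2^{-j}$. For $j\ge2$, let $\pi_1(j)=2^{1-j}$ and $\pi_j(1)=1$. Then $M_t(1,1)\ge e^t$, so $\Lambda<0$ and $v>0$. Equation (3) gives $v(j)\ge2^j$ for all $j$. Hence $\langle v,\pi_1\rangle=\infty$, and (3) forces $v(1)=\infty$.

**Equation (3) fails in the one case the Theorem omits.** Suppose $v(i)=\infty$ and $\psi(i,\infty)\ne\infty$. Convexity and $\psi(i,0)=0$ give $\psi(i,\infty)\le0$. On the other hand $v=V_1v>0$ and $a(i)>0$, so $-\phi(i,v)>0$. This happens, for instance, when $c=0$ and $b=-1$.

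**Formula (9) needs a proof.** In [KP] it is attributed to independence and then applied with $\mu=X_t$, which may have infinite support. The branching property alone does not give it for such measures.

For an example, label the types by $\mathbb Z$, and take $c=0$, $b=4/5$, $\pi_i(i-1)=9/10$ and $\pi_i(i+1)=1/10$. Let $S$ be the rate-one random walk with these steps, started at $0$. Then

$$M_t(0,0)\le e^{t/5}\,\mathbb E\,3^{S_t}=e^{-t/5},$$

so $\Lambda>0$ and $v\equiv0$. But for the finite measure $\mu(i)=1/(1+i^2)$, Jensen's inequality gives

$$X_t(0)=e^{t/5}\,\mathbb E\frac1{1+S_t^2}\ge\frac{e^{t/5}}{1+t+t^2}\to\infty.$$

So (9) can fail when $\Lambda\ge0$, and the finite-support assumption in (i) cannot simply be dropped.
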